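\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{BGD domains in p.c.f. self-similar sets: spectral asymptotics without renewal theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Let $\Omega$ be an open set with graph-directed boundary in a p.c.f. self-similar set. Gu and Qiu showed that, for a homogeneous Laplacian and a strongly connected graph, the Dirichlet and Neumann eigenvalue counting functions of $\Omega$ have the form
\begin{equation*}
\rho_*^\Omega(x)=\nu(\Omega)G\Big(\frac{\log x}2\Big)x^{\frac{d_S}2}+\kappa(\partial\Omega)G_*\Big(\frac{\log x}2\Big)x^{\frac d2}+o\big(x^{\frac d2}\big)
\end{equation*}
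with $G$ and $G_*$ bounded and periodic. We give a short proof that uses only the min-max principle, a telescoping series and the Perron-Frobenius theorem. It produces both terms in the same way, saves a power of $x$ in the remainder, and extends to arbitrary graphs. We also correct the formula in the degenerate case $d=0$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\Omega$ be a bounded open set in $\mathbb R^n$, and let $\rho(x)$ be the number of its Dirichlet eigenvalues not exceeding $x$. By Weyl's law, $\rho(x)$ grows like $x^{n/2}$, with a coefficient proportional to the volume of $\Omega$. The Weyl-Berry problem asks how a fractal boundary shows itself in the next term; see Brossard and Carmona \cite{BC} and Lapidus \cite{La}. In self-similar situations the customary tool is the renewal theorem, as in Levitin and Vassiliev \cite{LV}.

The problem also makes sense when the ambient space is a post-critically finite (p.c.f.) self-similar set $K$. Kigami and Lapidus \cite{KL} derived the Weyl law on $K$ from the renewal theorem, and Kigami \cite{K98} estimated its remainder. If the Laplacian scales by the same factor on every cell of the first level, their results give
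\begin{equation}\label{weyl}
\rho^K(x)=W(x)+O(1),\qquad W(x)=G\Big(\frac{\log x}2\Big)x^{\frac{d_S}2},
\end{equation}
where $G$ is periodic and $d_S$ is the spectral exponent. For the Sierpi\'nski gasket with one side removed, Qiu \cite{Q} conjectured a second periodic term. Terms of this kind had been found in the partition function by Kajino \cite{Ka}.

Gu and Qiu \cite[Theorem 4.1]{GQ2} established the second term for open sets satisfying their boundary graph-directed condition (BGD), when the incidence matrix $A$ of the graph is irreducible. They treat general $A$ in \cite[Theorem 5.1]{GQ2}. Their proof brackets the eigenvalues by means of three auxiliary Dirichlet forms and subtracts the Weyl term, quoting \eqref{weyl}. The resulting system is solved by the vector-valued renewal theorems of Lau, Wang and Chu \cite{LWC} and of Hambly and Nyberg \cite{HN}.

In this paper we prove the theorem without any renewal theorem and without assuming \eqref{weyl}. There are two ingredients, each a few lines long.
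\begin{enumerate}
\item Cutting an open set along the cells of the first level changes its counting function by a bounded amount. One dimension count shows this for both boundary conditions.
\item If $f(t+T)=Bf(t)+O(1)$ for an expanding matrix $B$, then $\lim_n B^{-n}f(t+nT)$ solves the recursion exactly and stays at bounded distance from $f$.
\end{enumerate}
Taking for $B$ the number of cells gives $G$, and taking the dominant part of $A$ gives $G_*$. The other eigenvalues of $A$ control the remainder, so that $o(x^{d/2})$ improves to $O(x^{\delta/2})$ with an explicit $\delta<d$ (Theorem \ref{thm-irr}).

The first ingredient condenses the bracketing of \cite{KL}, and the recursion with matrix $A$ to which it leads is that of \cite{GQ2}. The second is Hyers' telescoping argument \cite{Hy}, well known in the stability theory of linear recurrences \cite{Po}. Our contribution is to show that it can replace all the renewal theory here. The nearest precedent is \cite{K98}, where the remainder in a scalar lattice renewal equation is read off from the roots of a polynomial. That argument is invoked in \cite[Section 6.1]{GQ2} for an example in which $A$ is a number.

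One clause of \cite[Theorem 4.1]{GQ2} needs a correction. When $A$ has spectral radius $1$, the boundary of $\Omega$ is a point $p$, and the formula stated there is $\rho_*^\Omega=W+O(1)$. Its proof takes $\Omega$ to be $K\setminus\{p\}$, which can fail if $p$ is a cut point. We prove that the formula holds if and only if $\Omega=K\setminus\{p\}$. In the remaining cases $\rho_*^\Omega=\nu(\Omega)W+O(\log x)$, and an example shows that the logarithm can occur. The same proviso is needed in \cite[Theorem 5.1(3)]{GQ2}.

\medskip

Sections \ref{sec2} and \ref{sec3} fix the setting. Section \ref{sec4} contains the main theorem and its proof, and Section \ref{sec5} the extension to reducible matrices. Examples follow in Section \ref{sec6}. For completeness, the appendix reproves the known bound that makes the Neumann spectrum discrete.

\section{Preliminaries}\label{sec2}

Let $K$ be a connected p.c.f. self-similar set, generated by injective contractions $F_1,\ldots,F_N$, $N\geq2$, and let $V_0$ be its finite boundary. For a word $\omega=\omega_1\cdots\omega_n$, put $F_\omega=F_{\omega_1}\circ\cdots\circ F_{\omega_n}$ and call $K_\omega=F_\omega(K)$ an {\it $n$-cell}. We take the following standard facts from \cite{K}. For $k\neq l$ we have $K_k\cap K_l=F_k(V_0)\cap F_l(V_0)$. For $p\in K$, the $n$-cells containing $p$ cover a neighborhood of $p$, and their number is bounded in $n$.

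Fix a regular harmonic structure, with energy $E_0$ on $V_0$ and factors $r_k\in(0,1)$, and write $r_\omega=r_{\omega_1}\cdots r_{\omega_n}$. The energy $\mathcal E[u]$ of $u\in C(K)$ is the increasing limit of
\begin{equation*}
E_n[u]=\sum_{|\omega|=n}r_\omega^{-1}E_0[u\circ F_\omega],
\end{equation*}
and $\mathcal F=\{u\in C(K):\mathcal E[u]<\infty\}$. Then $\mathcal E[u]=\sum_kr_k^{-1}\mathcal E[u\circ F_k]$, and
\begin{equation}\label{osc}
|u(p)-u(q)|^2\leq C\mathcal E[u]\quad\text{for }u\in\mathcal F,\ p,q\in K.
\end{equation}
Let $\mu$ and $\nu$ be the self-similar probability measures with positive weights $(\mu_1,\ldots,\mu_N)$ and $(\frac1N,\ldots,\frac1N)$. Both have full support and no atoms, and $(\mathcal E,\mathcal F)$ is a Dirichlet form on $L^2(K,\mu)$ with compact resolvent. As in \cite{GQ2}, we assume throughout that
\begin{equation*}
r_k\mu_k=\gamma^2\quad\text{for all }k,\qquad\text{and we put}\quad T=-\log\gamma,\quad d_S=\frac{\log N}T.
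\end{equation*}

For an open set $\Omega\subset K$, write $\Omega^\omega=\{p\in K:F_\omega(p)\in\Omega\}$. The energy of $u\in C(\Omega)$ is the sum of its energies on the maximal cells in $\Omega$, that is,
\begin{equation}\label{energy}
\mathcal E_\Omega[u]=\lim_{n\to\infty}\sum_{|\omega|=n,\ K_\omega\subset\Omega}r_\omega^{-1}\mathcal E[u\circ F_\omega].
\end{equation}
Let $\|\cdot\|_\Omega$ be the norm of $L^2(\Omega,\mu)$. The definitions give
\begin{equation}\label{scaling}
\begin{gathered}
\mathcal E_\Omega[u]=\sum_{k=1}^Nr_k^{-1}\mathcal E_{\Omega^k}[u\circ F_k],\qquad
\|u\|_\Omega^2=\sum_{k=1}^N\mu_k\|u\circ F_k\|^2_{\Omega^k},\\
\nu(\Omega)=\frac1N\sum_{k=1}^N\nu(\Omega^k).
\end{gathered}
\end{equation}
The Neumann and Dirichlet domains of $\mathcal E_\Omega$ are
\begin{align*}
\mathcal F^N_\Omega&=\{u\in C(\Omega)\cap L^2(\Omega,\mu):\ \mathcal E_\Omega[u]<\infty\},\\
\mathcal F^D_\Omega&=\{u\in\mathcal F:\ u=0\text{ on }K\setminus\Omega\}.
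\end{align*}
In \cite{GQ2} the latter is defined as the closure of the compactly supported functions in $\mathcal F^N_\Omega$. This is the same space, and $\mathcal E_\Omega=\mathcal E$ on it. Indeed, the two energies agree on functions with compact support in $\Omega$, convergence in the form norm of $\mathcal F$ is uniform by \eqref{osc}, and each $u\in\mathcal F^D_\Omega$ is the limit in that norm of $u-((-\varepsilon)\vee u)\wedge\varepsilon$ as $\varepsilon\to0$ \cite[Theorem 1.4.2(iv)]{FOT}.

For $*=D$ or $N$, when the spectrum is discrete, let $\rho_*^\Omega(x)$ be the number of eigenvalues at most $x$, with multiplicity. By the min-max principle,
\begin{equation}\label{minmax}
\rho_*^\Omega(x)=\max\big\{\dim L:\ L\subset\mathcal F_\Omega^*\text{ a subspace},\ \mathcal E_\Omega[u]\leq x\|u\|_\Omega^2\text{ on }L\big\}.
\end{equation}
Unlike \cite{GQ2}, we count a zero eigenvalue. This changes the functions below by at most $1$ and affects none of the asymptotic formulas. We put $\rho_*^\emptyset=0$. For $\Omega=K$ both domains are $\mathcal F$, and we write $\rho^K$.

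\section{Boundary graph-directed condition}\label{sec3}

Let $\Omega_1,\ldots,\Omega_P$ be open subsets of $K$ with non-empty boundaries $D_1,\ldots,D_P$. Cells are connected, so a cell that meets $\Omega_i$ and misses $D_i$ lies in $\Omega_i$. Hence the BGD condition of \cite{GQ1,GQ2}, and also its relaxed version in \cite[Section 3]{GQ2}, implies the following property, which is all that we assume:
\begin{equation}\label{bgd}
\Omega_i^k\in\{\emptyset,K,\Omega_1,\ldots,\Omega_P\}\quad\text{for }1\leq i\leq P,\ 1\leq k\leq N.
\end{equation}
For each $k$ with $\Omega_i^k\neq\emptyset,K$, draw one edge from $i$ to an index $j$ with $\Omega_i^k=\Omega_j$. Let $a_{ij}$ be the number of edges from $i$ to $j$, let $\Psi$ be the spectral radius of the {\it incidence matrix} $A=(a_{ij})$, and put $d=\frac{\log\Psi}T$.

The Dirichlet spectrum of $\Omega_i$ is discrete because $\mathcal F^D_{\Omega_i}\subset\mathcal F$. When $*=N$ we assume, as in \cite{GQ2}, that all the $\Omega_i$ are connected. Then
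\begin{equation}\label{res}
|u(p)-u(q)|^2\leq C\mathcal E_{\Omega_i}[u]\quad\text{for }u\in\mathcal F^N_{\Omega_i},\ p,q\in\Omega_i,
\end{equation}
and the Neumann spectrum is discrete too; see \cite[Proposition 4.3]{GQ1} or the appendix.

We use the Perron-Frobenius theorem in the following form \cite[Chapter 8]{HJ}. The {\it period} of an irreducible matrix is the greatest common divisor of the lengths of the closed paths in its graph.

\medskip

\noindent{\bf PF}:\quad{\it An irreducible non-negative matrix with spectral radius $\psi>0$ and period $\varrho$ has positive left and right eigenvectors for $\psi$. Its eigenvalues of modulus $\psi$ are algebraically simple and satisfy $\lambda^\varrho=\psi^\varrho$.}

\begin{proposition}\label{prop-cut}
We have $1\leq\Psi<N$. If $A$ is irreducible, then $\Psi=1$ if and only if every $D_i$ is a single point.
\end{proposition}

\begin{proof}
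Say that $\Omega_i$ {\it cuts} $K_\omega$ if $\Omega_i^\omega\neq\emptyset,K$. The number of $n$-cells cut by $\Omega_i$ is the $i$-th row sum of $A^n$. Every cut cell meets $D_i$, and every point of $D_i$ lies in a cut $n$-cell. So the row sums are at least $1$. They are less than $N^n$ for large $n$, since each $\Omega_i$ contains a cell. Thus $1\leq\Psi<N$.

If every $D_i$ is a point, the row sums are bounded in $n$, so $\Psi=1$. Conversely, let $A$ be irreducible with $\Psi=1$. Pairing the inequality $A{\bf1}\geq{\bf1}$ with a positive left eigenvector gives $A{\bf1}={\bf1}$. So $\Omega_i$ cuts exactly one $n$-cell for each $n$, and $D_i$ is a point.
\end{proof}

\section{Weyl-Berry asymptotics: the irreducible case}\label{sec4}

Let $A$ be irreducible with period $\varrho$, and fix a positive vector ${\bf b}$ with $A{\bf b}=\Psi{\bf b}$. The boundary measure $\kappa_i$ of \cite{GQ2} enters the theorem only through its total mass, which by definition is $\kappa_i(D_i)=b_i$. Let $t_{i1}$ be the least positive length of a path from $i$ to $1$. Let $\Psi_1$ be the largest modulus less than $\Psi$ of an eigenvalue of $A$, with $\Psi_1=0$ if there is none.

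\begin{theorem}\label{thm-irr}
Formula \eqref{weyl} holds with a $T$-periodic function $G$ that lies between two positive constants. For irreducible $A$ and $*=D$ or $N$, the following hold as $x\to+\infty$.

(1). If $\Psi>1$, then $0<d<d_S$, and there is a bounded $\varrho T$-periodic function $G_*$ such that for every $i$,
\begin{equation}\label{main}
\rho_*^{\Omega_i}(x)=\nu(\Omega_i)W(x)+\kappa_i(D_i)G_*\Big(\frac{\log x}2-t_{i1}T\Big)x^{\frac d2}+O\big(x^{\frac\delta2}\big).
\end{equation}
Here $\delta$ is any number in $[0,d)$ with $e^{\delta T}>\Psi_1$.

(2). If $\Psi=1$, so that $D_i=\{p_i\}$, then $\rho_*^{\Omega_i}(x)=\nu(\Omega_i)W(x)+O(\log x)$. Moreover,
\begin{equation}\label{point}
\rho_*^{\Omega_i}(x)=W(x)+O(1)
\end{equation}
if and only if $\Omega_i=K\setminus\{p_i\}$. In particular, \eqref{point} holds if $K\setminus\{p_i\}$ is connected.
\end{theorem}

Since \eqref{weyl} determines $G$, it is the function of \cite{KL,GQ2}. The proof rests on two lemmas, neither of which uses irreducibility.

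\begin{lemma}\label{lem-cut}
For $\Omega\in\{K,\Omega_1,\ldots,\Omega_P\}$ and $x>0$,
\begin{equation*}
0\leq\sum_{k=1}^N\rho_*^{\Omega^k}(\gamma^2x)-\rho_*^\Omega(x)\leq N\cdot\#V_0.
\end{equation*}
\end{lemma}

\begin{proof}
Give $\bigoplus_k\mathcal F^*_{\Omega^k}$ the energy $\sum_kr_k^{-1}\mathcal E_{\Omega^k}[u_k]$ and the squared norm $\sum_k\mu_k\|u_k\|^2_{\Omega^k}$. Since $r_k\mu_k=\gamma^2$, its counting function is $\sum_k\rho_*^{\Omega^k}(\gamma^2x)$. By \eqref{scaling}, the map $u\mapsto(u\circ F_k)_k$ embeds $\mathcal F^*_\Omega$ in this space, preserving energy and norm. If each $u_k$ vanishes on $V_0\cap\Omega^k$, then the functions $u_k\circ F_k^{-1}$ agree where the cells meet, and they glue to an element of $\mathcal F^*_\Omega$. So the image has codimension at most $N\cdot\#V_0$. Intersecting a subspace with the image lowers its dimension by at most this number, and \eqref{minmax} gives the claim.
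\end{proof}

\begin{lemma}\label{lem-tel}
Let $B$ be a real square matrix. Let $f$ be a locally bounded vector function on $[0,\infty)$ such that $z(t)=f(t+T)-Bf(t)$ is bounded.

(a). We have $|f(t)|\leq C\sum_{0\leq k\leq t/T}\|B^k\|$.

(b). Suppose that $\delta\geq0$ and that no eigenvalue of $B$ has modulus $e^{\delta T}$. Let $X^+$ be the real invariant subspace belonging to the eigenvalues of larger modulus. Then there is a locally bounded $h:[0,\infty)\to X^+$ with
\begin{equation*}
h(t+T)=Bh(t),\qquad f(t)=h(t)+O(e^{\delta t}).
\end{equation*}
\end{lemma}

\begin{proof}
For (a), write $t=\tau+nT$ with $0\leq\tau<T$, so that
\begin{equation*}
f(t)=B^nf(\tau)+\sum_{k=0}^{n-1}B^kz(t-(k+1)T).
\end{equation*}
For (b), split $f$, $z$ and $B$ along $X^+\oplus X^-$, where $X^-$ belongs to the other eigenvalues. As $\sum_ke^{-\delta kT}\|B_-^k\|<\infty$ and $\delta\geq0$, part (a) gives $f_-(t)=O(e^{\delta t})$. The norms $\|B_+^{-k}\|$ decay geometrically, so the limit
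\begin{equation*}
h(t)=\lim_{n\to\infty}B_+^{-n}f_+(t+nT)=f_+(t)+\sum_{k=0}^\infty B_+^{-k-1}z_+(t+kT)
\end{equation*}
exists and $h-f_+$ is bounded. The first expression shows that $h(t+T)=Bh(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-irr}]
By Lemma \ref{lem-cut} for $\Omega=K$, Lemma \ref{lem-tel}(b) applies to $f(t)=\rho^K(e^{2t})$ with $B=N=e^{d_ST}$ and $\delta=0$. The function $G(t)=e^{-d_St}h(t)$ is then bounded and $T$-periodic, and \eqref{weyl} holds. Since $h(t)\to+\infty$, we have $\inf G>0$.

Next put
\begin{equation*}
\varphi^\Omega(t)=\rho_*^\Omega(e^{2t})-\nu(\Omega)\rho^K(e^{2t}).
\end{equation*}
Lemma \ref{lem-cut} for $\Omega_i$ and for $K$, with $N\nu(\Omega_i)=\sum_k\nu(\Omega_i^k)$, gives $\varphi^{\Omega_i}(t+T)=\sum_k\varphi^{\Omega_i^k}(t)+O(1)$. But $\varphi^\emptyset=\varphi^K=0$. So by \eqref{bgd}, the vector $\varphi=(\varphi^{\Omega_i})_i$ satisfies
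\begin{equation}\label{rec}
\varphi(t+T)=A\varphi(t)+O(1),\qquad t\geq0.
\end{equation}

{\it Case 1. $\Psi>1$.} Proposition \ref{prop-cut} gives $0<d<d_S$. Apply Lemma \ref{lem-tel}(b) to \eqref{rec}, and write $h(t)=e^{dt}H(t)$. Then
\begin{equation}\label{H}
\varphi(t)=e^{dt}H(t)+O(e^{\delta t}),\qquad\Psi H(t+T)=AH(t).
\end{equation}
Here $X^+$ belongs to the eigenvalues of modulus $\Psi$, so $A^\varrho=\Psi^\varrho I$ on $X^+$ by PF. Hence $H$ is $\varrho T$-periodic and bounded, and we extend it periodically to $\mathbb R$.

If $a_{ij}>0$, there are paths from $i$ to $1$ of lengths $t_{i1}$ and $1+t_{j1}$. Closing both by the same path shows that $t_{i1}-1\equiv t_{j1}\pmod\varrho$. Therefore
\begin{equation*}
\Psi H_i(t+t_{i1}T)=\sum_ja_{ij}H_j\big(t+(t_{i1}-1)T\big)=\sum_ja_{ij}H_j(t+t_{j1}T).
\end{equation*}
So the vector $(H_i(t+t_{i1}T))_i$ lies in the $\Psi$-eigenspace of $A$, and it equals $G_*(t){\bf b}$ for a number $G_*(t)$. Like $H$, the function $G_*$ is bounded and $\varrho T$-periodic. Substituting $H_i(t)=b_iG_*(t-t_{i1}T)$ and $x=e^{2t}$ in \eqref{H}, and using \eqref{weyl}, we obtain \eqref{main}.

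\medskip

{\it Case 2. $\Psi=1$.} We saw in the proof of Proposition \ref{prop-cut} that $A{\bf1}={\bf1}$. So the powers of $A$ are bounded, and Lemma \ref{lem-tel}(a) gives $\varphi(t)=O(t)$, the first assertion. Consequently \eqref{point} forces $\nu(\Omega_i)=1$. The open set $K\setminus(\Omega_i\cup\{p_i\})$ is then $\nu$-null, hence empty. It is also empty if $K\setminus\{p_i\}$ is connected.

Conversely, let $\Omega_i=K\setminus\{p_i\}$. Then $\mathcal F^D_{\Omega_i}$ has codimension $1$ in $\mathcal F$, which gives \eqref{point} for $*=D$. For $*=N$ we check that the form is just $(\mathcal E,\mathcal F)$. Clearly $\mathcal E_{\Omega_i}\leq\mathcal E$ on $\mathcal F$. Let $u\in\mathcal F^N_{\Omega_i}$. Only one $n$-cell $K_\omega$ is cut, so it is the only one containing $p_i$ and is a neighborhood of $p_i$. By \eqref{energy} and \eqref{scaling}, $\varepsilon_n=r_\omega^{-1}\mathcal E_{\Omega_i^\omega}[u\circ F_\omega]$ tends to $0$. By \eqref{res}, the oscillation of $u$ on $K_\omega\setminus\{p_i\}$ is at most $(Cr_\omega\varepsilon_n)^{1/2}$. Thus $u$ extends continuously to $p_i$, and $E_n[u]\leq\mathcal E_{\Omega_i}[u]+C'\varepsilon_n$. Hence $u\in\mathcal F$ and $\mathcal E[u]=\mathcal E_{\Omega_i}[u]$.
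\end{proof}

\section{Weyl-Berry asymptotics: the general case}\label{sec5}

Now let $A$ be arbitrary. A {\it class} is a strongly connected component of the graph that contains a closed path of positive length. It is {\it basic} if its submatrix has spectral radius $\Psi$, and {\it final} if no edge leaves it. For a vertex $j$, let $m_j+1$ be the largest number of basic classes visited by one path from $j$. If $m_j\geq0$, let $\varrho_j$ be the least common multiple of the periods of the basic classes accessible from $j$. In that case $m_j$ and $\varrho_j$ are the numbers so denoted in \cite[Section 5]{GQ2}.

\begin{theorem}\label{thm-gen}
For $*=D$ or $N$, put $R_j(x)=\rho_*^{\Omega_j}(x)-\nu(\Omega_j)W(x)$. The following hold as $x\to+\infty$.

(1). If $d>0$ and $m_j\geq0$, there is a bounded $\varrho_jT$-periodic function $G_{j,*}$ with
\begin{equation*}
R_j(x)=\Big(G_{j,*}\Big(\frac{\log x}2\Big)+o(1)\Big)x^{\frac d2}(\log x)^{m_j}.
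\end{equation*}

(2). If $d>0$ and $m_j=-1$, then $R_j(x)=O(x^{\delta/2})$ for some $\delta<d$.

(3). If $d=0$, then $R_j(x)=O((\log x)^{m_j+1})$. Suppose in addition that $\Omega_i$ is the complement of a point for every $i$ in a final class accessible from $j$, as is automatic when $K$ has no cut points. Then $R_j(x)=O((\log x)^{m_j})$.
\end{theorem}

We need the easy half of Rothblum's index theorem \cite{Ro} (see also \cite{FS}), and we include its proof.

\begin{lemma}\label{lem-jordan}
Let $B$ be a principal submatrix of $A$ indexed by a union of strongly connected components. If no path in its graph visits more than $m$ basic classes, then its Jordan blocks with eigenvalue of modulus $\Psi$ have size at most $m$.
\end{lemma}

\begin{proof}
Write $B=B_0+U$, where $B_0$ keeps the entries inside the components, and let $S=(\lambda I-B_0)^{-1}$. No path returns to a component it has left, so $(\lambda I-B)^{-1}=\sum_{l\geq0}S(US)^l$ is a finite sum. When it is expanded in blocks, each non-zero product contains at most $m$ blocks of $S$ from basic classes. Only these blocks have poles on $|\lambda|=\Psi$, and their poles there are simple by PF. So the poles of $(\lambda I-B)^{-1}$ on this circle have order at most $m$, which is the assertion.
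\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gen}]
The derivation of \eqref{rec} did not use irreducibility. Keep only the coordinates of $\varphi$ indexed by $j$ and the vertices accessible from $j$. They satisfy \eqref{rec} with the corresponding submatrix $B$, to which Lemma \ref{lem-jordan} applies with $m=m_j+1$.

Let $d>0$, and take $\delta<d$ close to $d$. Lemma \ref{lem-tel}(b) gives \eqref{H} with $B$ in place of $A$. If $m_j=-1$, then $X^+=\{0\}$, which proves (2). Otherwise put $Q=(B/\Psi)^{\varrho_j}-I$. By PF and Lemma \ref{lem-jordan}, $Q^{m_j+1}=0$ on $X^+$. So for $t=\tau+n\varrho_jT$ with $0\leq\tau<\varrho_jT$,
\begin{equation*}
H(t)=(I+Q)^nH(\tau)=\sum_{k=0}^{m_j}\binom{(t-\tau)/(\varrho_jT)}{k}Q^kH(\tau).
\end{equation*}
This is a polynomial in $t$ of degree at most $m_j$ with bounded $\varrho_jT$-periodic coefficients, and (1) follows.

Let $d=0$. Then $\sum_{k\leq n}\|B^k\|=O(n^{m_j+1})$, and Lemma \ref{lem-tel}(a) gives the first bound in (3). Every class is now basic, and Theorem \ref{thm-irr}(2) applies to each final class by itself. So under the additional hypothesis the coordinates in final classes are bounded, and we may absorb them in the term $O(1)$ of \eqref{rec}. Every path can be prolonged into a final class, so a path among the remaining vertices visits at most $m_j$ classes. The same two lemmas now give $\varphi(t)=O(t^{m_j})$.
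\end{proof}

\section{Examples}\label{sec6}

\subsection{Example: Sierpi\'nski gasket and Lindstr\o m snowflake}
The gasket with one side removed, the pair $\Omega_{2/3},\Omega_{1/3}$ of horizontal cuts of the gasket, and the pair $\Omega_2,\Omega_3$ of snowflake domains in \cite[Section 6]{GQ2} have the incidence matrices
\begin{equation*}
(2),\qquad\begin{pmatrix}0&2\\1&0\end{pmatrix},\qquad\begin{pmatrix}2&1\\2&3\end{pmatrix}.
\end{equation*}
For the first two $\Psi_1=0$, so the remainder in \eqref{main} is $O(1)$; this was noted in \cite{GQ2} for the first. For the third $\Psi_1=1$, so the remainder is $O(x^\varepsilon)$ for every $\varepsilon>0$.

\subsection{Example: the interval}
Let $K=[0,1]$, with its two halves as cells and the usual Laplacian. The sets $\Omega_1=[0,\frac13)$ and $\Omega_2=[0,\frac23)$ satisfy BGD with $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so $\Psi=1$. Here $W(x)=\sqrt x/\pi$, while $\rho_*^{\Omega_1}(x)=\sqrt x/(3\pi)+O(1)$. Thus \eqref{point} can fail at a cut point.

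\subsection{Example: a bubble-diamond fractal}
We show that inserting the factor $\nu(\Omega_i)$ does not repair \eqref{point}. On $\{(s,y):|y|\leq s(1-s)\}$ consider the contractions
\begin{equation*}
F_k(s,y)=\Big(\frac{s+\alpha_k}3,\frac{y+2\beta_ks(1-s)}9\Big),\qquad\alpha=(0,1,1,2),\quad\beta=(0,1,-1,0).
\end{equation*}
Their attractor $K$ is a bubble-diamond fractal (cf. \cite{AORS}). It is p.c.f. with $V_0=\{q_0,q_1\}=\{(0,0),(1,0)\}$, and $K_2,K_3$ are joined in parallel between $K_1$ and $K_4$. Take $E_0[u]=(u(q_1)-u(q_0))^2$, $(r_k)=(\frac13,\frac23,\frac23,\frac13)$ and $(\mu_k)=(\frac13,\frac16,\frac16,\frac13)$. This is a regular harmonic structure with $\gamma=\frac13$, and the coordinate $s$ carries $\mu$ to Lebesgue measure.

The connected sets $\Omega_1=K\cap\{s<\frac14\}$ and $\Omega_2=K\cap\{s<\frac34\}$ satisfy BGD, again with $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. We have
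\begin{equation}\label{bubble}
\Omega_1=K_{11}\cup K_{12}\cup K_{13}\cup F_{14}(\Omega_1),\qquad\text{so}\quad\nu(\Omega_1)=\tfrac15.
\end{equation}

We find the spectra by separating even and odd functions, as is done for Laakso spaces in \cite{RS}. For $|\omega|=n$ we have $r_\omega^{-1}=9^n\mu(K_\omega)$. At each junction of $n$-cells, those on the left have the same total mass as those on the right. Summing by parts in $E_n$ and letting $n\to\infty$ therefore gives, for $g\in C^2[0,1]$ and $v\in\mathcal F$,
\begin{equation*}
\mathcal E(g(s),v)=-\int_Kg''(s)v\,d\mu+g'(1)v(q_1)-g'(0)v(q_0).
\end{equation*}
So $\cos(l\pi s)$, $l\geq0$, is an eigenfunction on $K$ with eigenvalue $(l\pi)^2$. For $|\omega|=n\geq0$ and $l\geq1$, define $u$ by $u\circ F_{\omega2}=-u\circ F_{\omega3}=\sin(l\pi s)$, and $u=0$ off the {\it bubble} $K_{\omega2}\cup K_{\omega3}$. Since $v\circ F_{\omega2}-v\circ F_{\omega3}$ vanishes on $V_0$, this is an eigenfunction with eigenvalue $(3^{n+1}l\pi)^2$. By induction on $n$, the cosines and the bubble functions with $|\omega|<n$ form an orthogonal basis of the $L^2$ functions that depend only on $s$ in each $n$-cell. So the list is complete.

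As $\frac14=0.0202\ldots$ in base $3$, each bubble lies in $\Omega_1$ or is disjoint from it. A Dirichlet eigenbasis on $\Omega_1$ thus consists of $\cos((4l+2)\pi s)$, $l\geq0$, and the functions of the bubbles in $\Omega_1$. Let $c_n$ be the number of these bubbles with $|\omega|=n$. By \eqref{bubble}, $c_0=0$, $c_1=1$ and $c_{n+2}=3\cdot4^n+c_n$, so $c_n=(4^n-(-1)^n)/5$. With $\xi=\sqrt x/\pi$,
\begin{align*}
\rho^K(x)&=\xi+\sum_{n\geq0}4^n\Big\lfloor\frac\xi{3^{n+1}}\Big\rfloor+O(1),\\
\rho_D^{\Omega_1}(x)&=\frac\xi4+\sum_{n\geq0}c_n\Big\lfloor\frac\xi{3^{n+1}}\Big\rfloor+O(1).
\end{align*}
Since $\sum_{n\geq0}(-1)^n3^{-n-1}=\frac14$, we obtain, with braces denoting fractional parts,
\begin{equation*}
\rho_D^{\Omega_1}(x)-\nu(\Omega_1)W(x)=\frac15\sum_{n\geq0}(-1)^n\Big\{\frac\xi{3^{n+1}}\Big\}+O(1).
\end{equation*}
Take $\xi=1+9+\cdots+9^{m-1}$. For $n<2m$ the fractional part is $\frac38+O(3^{-n})$ if $n$ is even, and $\frac18+O(3^{-n})$ if $n$ is odd. The terms with $n\geq2m$ have a bounded sum. So the right side is $\frac m{20}+O(1)$, which is of order $\log x$. Hence the bound $O(\log x)$ in Theorem \ref{thm-irr}(2) is sharp, and the additional hypothesis in Theorem \ref{thm-gen}(3) cannot be dropped.

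\section{Appendix: The Neumann spectrum}\label{sec7}

We prove \eqref{res} for connected $\Omega_1,\ldots,\Omega_P$, by a version of the chaining argument in \cite{GQ1}. Fix $o_i\in\Omega_i$, and let $\ell_i(p)\in[0,\infty]$ be the least constant with $|u(p)-u(o_i)|\leq\ell_i(p)\mathcal E_{\Omega_i}[u]^{1/2}$ for all $u\in\mathcal F^N_{\Omega_i}$. By \eqref{osc}, if $\ell_i$ is finite at one point of a cell contained in $\Omega_i$, then it is bounded on that cell. By connectedness it is finite everywhere.

Choose $M$ that bounds each $\ell_i$ on the $1$-cells contained in $\Omega_i$ and at the points $F_k(o_j)$ with $\Omega_i^k=\Omega_j$. For such $k$ and $q\in\Omega_j$, \eqref{scaling} gives $\ell_i(F_k(q))\leq M+\sqrt{r_k}\,\ell_j(q)$. Every point of $\Omega_i$ lies in a cell contained in $\Omega_i$. Induction on the level of that cell yields $\ell_i\leq M/(1-\max_k\sqrt{r_k})$, and \eqref{res} follows.

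Now let $\mathcal E_{\Omega_i}[u]\leq x\|u\|^2_{\Omega_i}$ on a subspace $L$ of $\mathcal F^N_{\Omega_i}$. By \eqref{res}, $\sup|u|^2\leq C_x\|u\|_{\Omega_i}^2$ on $L$, with $C_x$ independent of $L$. So orthonormal functions $u_1,\ldots,u_n\in L$ satisfy $\sum_lu_l^2\leq C_x$ pointwise, and integration gives $n\leq C_x$. Thus the dimensions in \eqref{minmax} are bounded for each $x$, which means that the spectrum is discrete.

\end{document}
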